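\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Connected Components of Monomial Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The main theorem of Kashiwara's paper \cite{K} concerns the monomial crystals
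$\M_c$, variants of a crystal of Nakajima \cite{N2}. It says that the connected
component of any highest weight monomial $M$ is isomorphic to $B(\wt M)$. This
identifies the component only as an abstract crystal, and Problem~3 of \cite{K}
asks which monomials it consists of. Partial answers come from:
\begin{enumerate}
\item explicit descriptions for particular $c$ and $M$ in the classical types
(\cite{KKS1,KKS2}), and a procedure reducing other monomials to these in types
$A$ and $C$ (\cite{Me}),
\item polyhedral realizations (\cite{NZ,Na,Kan}), which apply when $c$ comes
from a total order on the simple roots and $M=\prod_iY_i(0)^{\la_i}$,
\item product monomial crystals and their analogues (\cite{KTWWY,G,VV}), which
contain the component of a dominant $M$, usually together with others.
\end{enumerate}

We answer the question for every symmetrizable Kac--Moody algebra, every $c$ and
every $M$. We obtain:
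\begin{enumerate}
\item[(4)] a closed formula for the highest weight vector in the component of a
given monomial, and hence a description of the component of $M$ as the set of
lattice points on a specified union of faces of a convex set
(Theorem~\ref{th:main}),
\item[(5)] a closed formula for the isomorphism with $B(\wt M)$
(Theorem~\ref{th:iso}),
\item[(6)] for dominant $M$, a description of the component by products of
monomials from the components of the $Y_i(n)$ (Theorem~\ref{th:prod}).
\end{enumerate}
Linear inequalities alone cannot give the answer. For dominant $M$ of regular
weight, the components of all powers of $M$ are convex only in situation (2), up
to a shift of indices (Proposition~\ref{prop:convex}). All the results,
including the existence of the isomorphism, are proved for a larger family of
crystals, in which $c_{ij}$ is replaced by $-\langle h_i,\alpha_j\rangle$
possibly different integers. Other generalized shifts were treated for
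$\widehat{\mathfrak{sl}}_n$ in \cite{ST}.

The model for (4) is the formula of Biane, Bougerol and O'Connell \cite{BBO},
which expresses Pitman transforms in finite type through the $\mathbf{i}$-trails
of Berenstein and Zelevinsky \cite{BZ}. As in \cite{BZ,BK}, we lift piecewise
linear maps to subtraction-free rational maps. Trails are attached to a word in
the simple roots, and for general $c$ there is no word underlying $\M_c$. We
define them instead by an explicit sum, and study this sum by unfolding the
Dynkin diagram to a tree. For folding of crystals, see \cite{K2,SS}.

\section{Preliminary}

Let $I$ be finite, and let $a_{ij}=\langle h_i,\alpha_j\rangle$ $(i,j\in I)$ be
a symmetrizable generalized Cartan matrix. Weights of crystal elements are
recorded through their values on the $h_i$, that is, in $\bigoplus_i\Z\La_i$. We
write $u_\la$ for the highest weight vector of $B(\la)$, and
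$\N=\{0,1,2,\dots\}$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement
holds and $0$ otherwise.

A \emph{shift datum} is a family $C=(C_{ij})_{i\ne j}$, where $C_{ij}$ is a
multiset of $-a_{ij}$ integers, such that
\begin{equation}\label{eq:C}
c\in C_{ij}\iff 1-c\in C_{ji}.
\end{equation}
The multiplicities on the two sides need not agree. In the group of Laurent
monomials in the variables $Y_j(p)$ $(j\in I,\ p\in\Z)$, put
$$A_j(p)=Y_j(p)Y_j(p+1)\prod_{l\ne j}\prod_{c\in C_{lj}}Y_l(p+c)^{-1}.$$

We call $x=(j,p)\in X:=I\times\Z$ a \emph{site} of \emph{colour} $j$. Let $\N X$
be the set of finite formal sums of sites. For $z=\sum_xz(x)x\in\Z X$, put
$$|z|=\sum_xz(x),\qquad \hat z(i,n)=\sum_{p\ge n}z(i,p),\qquad
A^z=\prod_{j,p}A_j(p)^{z(j,p)}.$$
For $m=\prod Y_j(p)^{y_j(p)}$ and $w\in\N X$, put
$$\sigma_{j,p}(m)=-\sum_{q>p}y_j(q),\qquad
\sigma_w(m)=\sum_xw(x)\sigma_x(m).$$
The numbers $\kappa(x,x'):=\sigma_x(A^{x'})$ are given by
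\begin{equation}\label{eq:kappa}
\kappa\bigl((l,q),(j,p)\bigr)=
\begin{cases}
-[p\ge q]-[p>q]&\text{if $l=j$,}\\
\#\{c\in C_{lj}\,;\,p+c>q\}&\text{if $l\ne j$,}
\end{cases}
\end{equation}
where elements are counted with multiplicity.

Set $\wt m=\sum y_j(p)\La_j$, $\eps_j(m)=\max_p\sigma_{j,p}(m)$ and
$\vphi_j(m)=\eps_j(m)+\langle h_j,\wt m\rangle$. If $\eps_j(m)>0$, let
$\te_jm=mA_j(p)$, with $p$ the largest integer at which the maximum is attained.
If $\vphi_j(m)>0$, let $\tf_jm=mA_j(p)^{-1}$, with $p$ the smallest one.
Otherwise the operators give $0$. We say that the operator \emph{acts at} the
site $(j,p)$. Note that
\begin{equation}\label{eq:signs}
y_j(p+1)<0\ \text{ if $\te_j$ acts at $(j,p)$},\qquad
y_j(p)>0\ \text{ if $\tf_j$ acts at $(j,p)$}.
\end{equation}
This defines a semi-normal crystal $\M_C$. Indeed $\wt A_j(p)=\alpha_j$, and the
other axioms for the index $j$ involve only the variables $Y_j(p)$, so they hold
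by \cite[Proposition~4.1]{K}. We write $\M(m)$ for the connected component of
$m$, and $\te_j^{\max}m=\te_j^{\,\eps_j(m)}m$, and similarly for $\tf_j$. A
monomial $M$ is a highest weight vector if and only if $\sigma_x(M)\le0$ for all
$x$.

Kashiwara's $\M_c$ is the case where $C_{ij}$ consists of copies of a single
integer $c_{ij}$, with $c_{ij}+c_{ji}=1$.

\begin{theorem}[{\cite[Theorem~4.3]{K}}]\label{th:K}
If $M$ is a highest weight vector of $\M_c$, then $\M(M)\simeq B(\wt M)$.
\end{theorem}

We also need to know where the successive raising operators act.

\begin{Lem}\label{lem:string}
Let $0\le\mu\le\eps_j(m)$ and $\epsilon=\eps_j(m)-\mu$. Let $z$ be the sum of
the sites at which the operators act in $\te_j^{\,\mu}m$. Then
$$\hat z(j,n)=\max\Bigl(0,\ \max_{p\ge n}\sigma_{j,p}(m)-\epsilon\Bigr).$$
\end{Lem}

\begin{proof}
For $1\le h\le\eps_j(m)$, let $p_h$ be the largest $p$ with
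$\sigma_{j,p}(m)\ge h$. The first operator acts at $p=p_{\eps_j(m)}$, which is
the smallest of the $p_h$. It lowers $\sigma_{j,p}$ by $1$ and does not change
$\sigma_{j,q}$ for $q>p$, so the other $p_h$ are unchanged. By induction
$z=\sum_{h>\epsilon}(j,p_h)$. Finally, $p_h\ge n$ if and only if
$h\le\max_{p\ge n}\sigma_{j,p}(m)$.
\end{proof}

\section{Trails}

Fix a site $(i,n)$. For $x=(j,p)\in X$ and $w\in\N X$, put
$$\ell_x(w)=\ell^{\,i,n}_x(w)=[\,j=i,\ p\ge n\,]+\sum_{x'}w(x')\kappa(x',x).$$
For $r=|w|$, define
\begin{equation}\label{eq:d}
d(w)=\sum_{x_1+\dots+x_r=w}\ \prod_{k=1}^r\ell_{x_k}(x_1+\dots+x_{k-1}),
\end{equation}
the sum being over sequences of sites. We set
$$K_{i,n}=\{w\in\N X\,;\,d(w)\ne0\}$$
and call its elements \emph{trails}. It contains $0$. For a word
$\bj=j_1\cdots j_r$ in $I$, let $d(w;\bj)$ be the part of the sum \eqref{eq:d}
in which $x_k$ has colour $j_k$ for all $k$. We put $d(w;\bj)=0$ if the length
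of $\bj$ is not $|w|$. Sums of this shape also occur in the dimension formula of
Hu and Shi \cite{HS} for cyclotomic quiver Hecke algebras.

We attach to $C$ and $i$ a tree $\T$ with a root $o$. Each vertex $v$ has a
colour $\bar v\in I$, with $\bar o=i$, and adjacent vertices have different
colours. Each ordered pair $v,v'$ of adjacent vertices carries an integer
$c_{vv'}$, with $c_{vv'}+c_{v'v}=1$. We require the equality of multisets
\begin{equation}\label{eq:tree}
\{c_{vv'}\,;\,v'\text{ adjacent to }v,\ \overline{v'}=l\}=C_{\bar v\,l}
\qquad(l\ne\bar v).
\end{equation}
The tree is built outwards from $o$. By \eqref{eq:C}, the parent of a new vertex
can serve as one of the neighbours required by \eqref{eq:tree}, and the others
are added as its children. As a coloured rooted tree, $\T$ depends only on $i$
and the Cartan matrix. Let $\T_r$ be the ball of radius $r$ around $o$.

We regard $\T$ and $\T_r$ as simply-laced Dynkin diagrams, with the shift datum
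$(c_{vv'})$. The map $(v,p)\mapsto(\bar v,p)$ on sites, extended additively, is
written $\omega\mapsto\bar\omega$. Define $\rho_v\in\frac12\Z$ by $\rho_o=0$ and
$\rho_{v'}-\rho_v=c_{vv'}-\frac12$ for adjacent $v,v'$. The \emph{height} of
$(v,p)$ is $p+\rho_v$. Fix a total order on the sites of $\T$ compatible with
the height. Call a sum $\omega$ of sites of $\T$ \emph{admissible} if all its
sites have height at least $n$.

Let $V$ be the irreducible module with highest weight $\La_o$ over the
Kac--Moody algebra of $\T_r$, and let $u_o$ be a highest weight vector. If
$\omega$ is a sum of sites of $\T_r$ with support $\xi_1<\dots<\xi_k$, where
$\xi_h=(v_h,p_h)$, we form the product of divided powers
$$f^{(\omega)}=f_{v_k}^{(\omega(\xi_k))}\cdots f_{v_1}^{(\omega(\xi_1))}.$$
Put $a=\max_{j,l}|a_{jl}|$.

\begin{Prop}\label{prop:trail}
Let $w\in\N X$ and $r=|w|$.
\begin{enumerate}
\item[(i)] $d(w;\bj)\ge0$ for every word $\bj$.
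\item[(ii)] If $\bj$ consists of $k$ blocks of equal letters and
$d(w;\bj)\ne0$, then $|w|<(a+1)^k$.
\item[(iii)] $w\in K_{i,n}$ if and only if $w=\bar\omega$ for an admissible sum
$\omega$ of sites of $\T_r$ with $f^{(\omega)}u_o\ne0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\tilde\kappa$, $\tilde\ell$, $\tilde d$ be the functions attached to $\T$
and the site $(o,n)$. By \eqref{eq:kappa} and \eqref{eq:tree}, we have
$\sum_{\bar\zeta=x}\tilde\kappa(\xi,\zeta)=\kappa(\bar\xi,x)$, and hence
$\sum_{\bar\zeta=x}\tilde\ell_\zeta(\omega)=\ell_x(\bar\omega)$. Summing over
the lifts of $x_r$, then over those of $x_{r-1}$, and so on, we get
\begin{equation}\label{eq:lift}
d(w;j_1\cdots j_r)=\sum_{\bar\omega=w}\ \sum_{\bar v_1=j_1,\dots,\bar v_r=j_r}
\tilde d(\omega;v_1\cdots v_r).
\end{equation}
In a non-zero term, each $v_k$ is $o$, or is equal or adjacent to an earlier
vertex. So only $\T_r$ is involved.

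Let $(\tilde a_{vv'})$ be the Cartan matrix of $\T$. For sites $\xi=(v,q)$ and
$\zeta=(v',p)$, formula \eqref{eq:kappa} becomes
$$\tilde\kappa(\xi,\xi)=-1,\qquad
\tilde\kappa(\xi,\zeta)=-\tilde a_{vv'}\,[\xi<\zeta]\quad(\xi\ne\zeta).$$
If $\omega$ is not admissible, the first occurrence of its smallest site
contributes the factor $0$ to every term of $\tilde d(\omega;v_1\cdots v_r)$. If
$\omega$ is admissible, the relation
$e_vf_v^{(k)}=f_v^{(k)}e_v+f_v^{(k-1)}(h_v-k+1)$ gives
$$e_vf^{(\omega)}u_o=\sum_{\zeta}\tilde\ell_\zeta(\omega-\zeta)\,
f^{(\omega-\zeta)}u_o,$$
where $\zeta$ runs over the sites $(v,p)$ in the support of $\omega$. By
induction,
\begin{equation}\label{eq:coef}
e_{v_1}\cdots e_{v_r}f^{(\omega)}u_o=\tilde d(\omega;v_1\cdots v_r)\,u_o .
\end{equation}
For a simply-laced Cartan matrix, the $e_v$ and $f_v$ act on the canonical basis
of $V$ by matrices with non-negative entries (\cite[Theorem~22.1.7]{L}). With
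\eqref{eq:lift}, this proves (i). It also proves (iii), because every non-zero
weight vector of $V$ is sent to a non-zero multiple of $u_o$ by some product of
the $e_v$.

For (ii), take a non-zero term of \eqref{eq:lift}, and let $k_v$ be the number
of occurrences of $v$ in some initial segment of $v_1\cdots v_r$. By
\eqref{eq:coef}, $\La_o-\sum k_v\alpha_v$ is a weight of $V$. So is its
reflection in $\alpha_v$, which gives $k_v\le[v=o]+\sum_{v'}k_{v'}$, the sum
being over the neighbours of $v$. Sum this over the vertices of colour $j$. It
follows that the number of letters $j$ in an initial segment of $\bj$ is at most
$1$ plus $a$ times the number of other letters. So a block preceded by $N$
letters has length at most $1+aN$, and (ii) follows by induction on $k$.
\end{proof}

\section{Connected components}

For a monomial $m$ and a site $(i,n)$, put
\begin{equation}\label{eq:F}
F_{i,n}(m)=\sup\{\sigma_w(m)\,;\,w\in K_{i,n}\}\in\N\cup\{\infty\}.
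\end{equation}
For a word $\bj=j_1\cdots j_r$, put
$$K_{i,n}(\bj)=\{(w,\nu)\in\N X\times\N^r\,;\,
d(w;j_r^{\nu_r}\cdots j_1^{\nu_1})\ne0\},$$
where $j^\nu$ denotes the letter $j$ repeated $\nu$ times.

\begin{Prop}\label{prop:raise}
Let $m_0$ be any monomial, and suppose that
$m_k=\te_{j_k}^{\,\mu_k}m_{k-1}\ne0$ for $1\le k\le r$. Put
$\epsilon_k=\eps_{j_k}(m_k)$, and let $z$ be the sum of the sites at which all
these operators act. Then
$$\hat z(i,n)=\max\Bigl\{\sigma_w(m_0)-\sum_k\nu_k\epsilon_k\,;\,
(w,\nu)\in K_{i,n}(\bj)\Bigr\}.$$
\end{Prop}

\begin{proof}
Take $L$ so large that $m_0,\dots,m_r$ involve only variables $Y_j(p)$ with
$|p|<L$, and let $S=\{(j,p)\,;\,|p|\le L\}$. Since $L$ can be arbitrarily large,
it suffices to prove the formula with $w$ restricted to sums of sites in $S$.

Let $u$ and $t_x$ $(x\in S)$ be indeterminates. Put $t_x=0$ for $x\notin S$, and
$T_j(p)=\sum_{q\ge p}t_{j,q}$. Define derivations $D_j$ of $\Q[u,t]$ by
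$$D_ju=[j=i]\,T_i(n)\,u,\qquad
D_jt_x=t_x\sum_p\kappa\bigl(x,(j,p)\bigr)t_{j,p}.$$
Then $D_j(ut^w)=\sum_x\ell_x(w)\,ut^{w+x}$, where $x$ runs over the sites of
colour $j$. Consider the automorphisms $\theta_k=\exp(s_kD_{j_k})$ of
$\Q[u,t][[s_1,\dots,s_r]]$. We have $\theta_1\cdots\theta_r(u)=u\tau$, where
\begin{equation}\label{eq:tau}
\tau=\sum_{w,\nu}d(w;j_r^{\nu_r}\cdots j_1^{\nu_1})\;t^w
\prod_k\frac{s_k^{\nu_k}}{\nu_k!}.
\end{equation}
By Proposition~\ref{prop:trail}~(ii), $\tau$ is a polynomial.

We now compute $\tau$ in a second way. Put
$\gamma_j(x,p)=\kappa(x,(j,p))-\kappa(x,(j,p-1))$, which vanishes for all but
finitely many $p$. Since $\kappa(x,(j,p))=0$ for $p\ll0$, summation by parts
gives
\begin{equation}\label{eq:parts}
D_jt_x=t_x\sum_p\gamma_j(x,p)T_j(p),\qquad
\sigma_x(A^{z'})=\sum_p\gamma_j(x,p)\,\widehat{z'}(j,p)
\end{equation}
for any sum $z'$ of sites of colour $j$. In particular
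$$D_jt_{j,p}=-t_{j,p}\bigl(T_j(p)+T_j(p+1)\bigr)=T_j(p+1)^2-T_j(p)^2 .$$
Hence $D_jT_j(p)=-T_j(p)^2$, and $\exp(sD_j)$ sends $T_j(p)$ to
$T_j(p)/(1+sT_j(p))$. It follows that if $D_jg=g\sum_p\gamma_pT_j(p)$ for
finitely many integers $\gamma_p$, then
$$\exp(sD_j)g=g\prod_p\bigl(1+sT_j(p)\bigr)^{\gamma_p},$$
because both sides solve the same linear differential equation in $s$ with the
same initial value. Put
$$t_x^{(k)}=\theta_1\cdots\theta_k(t_x),\qquad
G_k(p)=1+s_k\sum_{q\ge p}t^{(k-1)}_{j_k,q}.$$
Applying $\theta_1\cdots\theta_{k-1}$ to the formulas for $\theta_k(t_x)$ and
$\theta_k(u)$, we obtain
\begin{equation}\label{eq:rec}
t_x^{(k)}=t_x^{(k-1)}\prod_pG_k(p)^{\gamma_{j_k}(x,p)},\qquad
\tau=\prod_{k\,;\,j_k=i}G_k(n).
\end{equation}
Thus the $t^{(k)}_x$ $(x\in S)$ and the $G_k(p)$ are subtraction-free: they are
ratios of non-zero polynomials in $s,t$ with non-negative coefficients.

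Give $t_x$ the degree $\sigma_x(m_0)$ and $s_k$ the degree $-\epsilon_k$. The
degree of a polynomial is the largest degree of its monomials. It extends to a
homomorphism $\deg\colon\Q(s,t)^\times\to\Z$, and
$\deg(g+g')=\max(\deg g,\deg g')$ when $g$ and $g'$ are subtraction-free. Let
$z_k$ be the sum of the sites used in passing from $m_{k-1}$ to $m_k$. Suppose
that $\deg t_x^{(k-1)}=\sigma_x(m_{k-1})$ for all $x\in S$, as is the case for
$k=1$. The number $\sigma_{j_k,q}(m_{k-1})$ vanishes for $q\ge L$ and is
constant for $q\le-L$, and $\epsilon_k\ge0$. So Lemma~\ref{lem:string} gives
$$\deg G_k(p)=\hat z_k(j_k,p)\qquad\text{for all }p\in\Z.$$
By \eqref{eq:parts} and \eqref{eq:rec}, we then have
$\deg t_x^{(k)}=\sigma_x(m_k)$, and the induction continues. In the end
\eqref{eq:rec} gives $\deg\tau=\hat z(i,n)$. By \eqref{eq:tau}, $\deg\tau$ is
also the required maximum.
\end{proof}

\begin{theorem}\label{th:main}
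Let $C$ be any shift datum.
\begin{enumerate}
\item[(i)] The component of a monomial $m$ contains a highest weight vector if
and only if the numbers $F_{i,n}(m)$, $(i,n)\in X$, are bounded.
\item[(ii)] In that case it contains exactly one, namely
$$H(m):=m\prod_{i,n}A_i(n)^{F_{i,n}(m)-F_{i,n+1}(m)}.$$
\item[(iii)] Let $M$ be a highest weight vector. Let $\Sigma(M)$ be the set of
$z\in\N X$ such that, for every site $(i,n)$, the inequality
\begin{equation}\label{eq:ineq}
\sum_x\ell^{\,i,n}_x(w)\,z(x)\ \ge\ \sigma_w(M)
\end{equation}
holds for all $w\in K_{i,n}$ and is an equality for at least one of them. Then
$z\mapsto MA^{-z}$ is a bijection from $\Sigma(M)$ onto $\M(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a word $\bj=j_1\cdots j_r$, let $z_{\bj,m}$ be the sum of the sites used in
$\te_{j_r}^{\max}\cdots\te_{j_1}^{\max}m$. By Proposition~\ref{prop:raise},
$\hat z_{\bj,m}(i,n)$ is the maximum of $\sigma_w(m)$ over the projection of
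$K_{i,n}(\bj)$ to $\N X$. By Proposition~\ref{prop:trail}~(i), the union of
these projections is $K_{i,n}$. The projection can only grow when a letter $j$
is put in front of $\bj$, since the new entry of $\nu$ may be $0$. Therefore
$$F_{i,n}(m)=\sup_{\bj}\hat z_{\bj,m}(i,n)=\sup_{\bj}\hat z_{j\bj,m}(i,n)
=\hat z_{j,m}(i,n)+F_{i,n}(\te_j^{\max}m).$$
Suppose that $\te_j$ acts on $m$ at the site $x$. Comparing this identity for
$m$ and for $\te_jm$, we get
\begin{equation}\label{eq:step}
F_{i,n}(m)=\hat x(i,n)+F_{i,n}(\te_jm).
\end{equation}
So boundedness of the $F_{i,n}$ is a property of the component. At a highest
weight vector all $F_{i,n}$ vanish, because all $\sigma_x$ are at most $0$.

Conversely, suppose that $F_{i,n}(m)\le N$ for all $(i,n)$. If a sequence of
raising operators applied to $m$ uses sites with sum $z$, then
$\hat z(i,n)\le N$ by \eqref{eq:step}. Hence $|z|\le N|I|$, and the sequence can
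be continued to a highest weight vector. For a sequence ending at such a vector,
\eqref{eq:step} gives
\begin{equation}\label{eq:Fz}
F_{i,n}(m)=\hat z(i,n)\qquad\text{for all }(i,n),
\end{equation}
so the end point is $mA^z=H(m)$. By \eqref{eq:step}, $H$ is constant on the
component, and it fixes every highest weight vector. This proves (i) and (ii).

For $m=MA^{-z}$, the left side of \eqref{eq:ineq} minus the right side is
$\hat z(i,n)-\sigma_w(m)$. So $z\in\Sigma(M)$ if and only if \eqref{eq:Fz}
holds. In that case $m$ determines $z$, and $H(m)=M$. Conversely, if
$m\in\M(M)$, a raising sequence from $m$ to $M$ provides such a $z$.
\end{proof}

The proof shows that $z\in\Sigma(M)$ is the sum of the sites used by \emph{any}
raising sequence from $MA^{-z}$ to $M$. This is so even when the $A_j(p)$ are
multiplicatively dependent.

To test a given $z$, it suffices to use the trails with $|w|<(a+1)^{|z|+1}$.
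Indeed, apply to $m=MA^{-z}$ operators $\te_j^{\max}$ that act non-trivially,
stopping at a highest weight vector or after $|z|+1$ steps. In the first case,
Propositions \ref{prop:trail}~(ii) and~\ref{prop:raise} show that every
$F_{i,n}(m)$ is attained at such a trail. In the second case they show that such
a trail violates \eqref{eq:ineq}, for some $i$ and $n\ll0$. In finite type, $\T$
is a Dynkin diagram of type $A$, $D$ or $E$, so $|w|$ is bounded on $K_{i,n}$.

\begin{example}
For $\mathfrak{sl}_2$, the trails are $0$ and the sites $p\ge n$. Let
$M=Y(0)^2Y(2)^2$. The elements of $\Sigma(M)$ are supported on the sites $0$
and~$2$, with
$$(z(0),z(2))=(0,0),\ (0,1),\ (0,2),\ (1,2),\ (2,2).$$
The point $(1,1)$ satisfies all the inequalities \eqref{eq:ineq}, but for $n=0$
none of them is an equality.
\end{example}

\begin{example}\label{ex:path}
Suppose that $\sum_{l\ne j}|a_{jl}|\le2$ for all $j$, as in types $A_N$, $B_N$,
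$A_N^{(1)}$ and $D_{N+1}^{(2)}$. Then $\T$ is an interval of $\Z$, with $o=0$.
The module $V$ has a basis of Young diagrams, on which $f_v$ adds a box of
content $v$ when this is possible and gives $0$ otherwise. By
Proposition~\ref{prop:trail}~(iii), the trails come from Young diagrams with
contents in $\T$, in which each box of content $v$ is given a site $(v,p)$. The
heights must be at least $n$ and increase along rows and columns.

For instance, take $A_N^{(1)}$ with $N\ge2$, $I=\Z/(N+1)\Z$, and
$c_{j+1,j}=c$ for all $j$, where $c$ is any integer. Then
$$F_{i,n}(m)=\sup_R\sum_{(h,k)}\sigma_{i+k-h,\ n+ck+(1-c)h+R(h,k)}(m).$$
Here $R$ runs over the reverse plane partitions of all shapes with entries in
$\N$, and $(h,k)$ over the boxes of $R$, with rows and columns numbered
from~$0$.
\end{example}

In general the sum \eqref{eq:d} has terms of both signs, and the system
\eqref{eq:ineq} is redundant. We leave the following open.

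\begin{problem}
Beyond Example~\ref{ex:path}, describe the vertices of the convex hull of
$K_{i,n}$ by a rule free of cancellation.
\end{problem}

\section{The isomorphism}

Let $C^*$ be the shift datum $C^*_{jl}=\{1-c\,;\,c\in C_{jl}\}$, and let
$K^*_{i,n}(\bj)$ be the sets attached to it. Let $m\mapsto m^*$ be the group
homomorphism with $Y_j(p)^*=Y_j(1-p)^{-1}$.

\begin{theorem}\label{th:iso}
Let $C$ be any shift datum, and let $M\in\M_C$ be a highest weight vector of
weight $\la$.
\begin{enumerate}
\item[(i)] There is an isomorphism $B(\la)\simeq\M(M)$.
\item[(ii)] Let $b_0=u_\la$ and $b_k=\tf_{j_k}^{\,\mu_k}b_{k-1}\ne0$ for
$1\le k\le r$. The isomorphism sends $b_r$ to $MA^{-z}$, where
$$\sum_{p\le n}z(i,p)=\max\Bigl\{\sigma_w(M^*)-\sum_k\nu_k\,\vphi_{j_k}(b_k)
\,;\,(w,\nu)\in K^*_{i,-n}(\bj)\Bigr\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $g=g_r\cdots g_1$ be a product of operators $\te_j$ and $\tf_j$ with
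$gM\ne0$, and let $i\in I$. We claim that $\eps_i(gM)$ and $\vphi_i(gM)$ depend
only on $g$, $\la$ and the Cartan matrix.

Consider the monomial crystal of $\T_r$ with the integers $c_{vv'}$. For
$m\in\M_C$, let $m^\sharp$ be the monomial in which $Y_v(p)$ has the exponent
$y_{\bar v}(p)$. If $g_k$ is $\te_j$ (resp.\ $\tf_j$), let $g_k^\sharp$ be the
product of the $\te_v$ (resp.\ $\tf_v$) over the vertices $v$ of colour $j$ in
$\T_{r-k+1}$. Then $g_k^\sharp\cdots g_1^\sharp M^\sharp$ is non-zero, and it
has the same exponents as $(g_k\cdots g_1M)^\sharp$ at the vertices of
$\T_{r-k}$. This follows by induction on $k$. The vertices of colour $j$ are
pairwise non-adjacent, so if $g_k$ acts at $(j,p)$, then each factor of
$g_k^\sharp$ acts at $(v,p)$. All neighbours of a vertex of $\T_{r-k}$ lie in
$\T_{r-k+1}$, so by \eqref{eq:tree} the product of these $A_v(p)$ agrees with
$A_j(p)^\sharp$ on $\T_{r-k}$.

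Thus $\eps_i(gM)=\eps_o(g_r^\sharp\cdots g_1^\sharp M^\sharp)$, and likewise for
$\vphi_i$. The monomial $M^\sharp$ is a highest weight vector of weight
$\la^\sharp=\sum_v\langle h_{\bar v},\la\rangle\La_v$. By Theorem~\ref{th:K} for
$\T_r$, these numbers can be computed in $B(\la^\sharp)$. This proves the claim.

By Theorem~\ref{th:K}, we can realize $u_\la$ as a highest weight monomial of
some $\M_c$. The claim then shows, by induction on the length of $g$, that
$gM\ne0$ if and only if $gu_\la\ne0$, and that the two elements then have the
same $\eps_i$ and $\vphi_i$. Now $gu_\la=u_\la$ if and only if all
$\eps_i(gu_\la)$ vanish. By Theorem~\ref{th:main}~(ii), the same holds with $M$
in place of $u_\la$. Hence $gu_\la=u_\la$ if and only if $gM=M$. Since $\te_j$
and $\tf_j$ are mutually inverse where they are non-zero, it follows that
$gu_\la=g'u_\la$ if and only if $gM=g'M$. So $gu_\la\mapsto gM$ is a
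well-defined isomorphism.

(ii) We have $\sigma_{j,p}(m^*)=\sigma_{j,-p}(m)+\langle h_j,\wt m\rangle$, and
$(A_j(p)^{-1})^*$ is the monomial $A_j(-p)$ for the datum $C^*$. Hence
$\eps_j(m^*)=\vphi_j(m)$. Moreover, if $\tf_j$ acts on $m\in\M_C$ at $(j,p)$,
then $\te_j$ acts on $m^*\in\M_{C^*}$ at $(j,-p)$ and gives $(\tf_jm)^*$
(compare \cite[Proposition~4.2]{K}). Now apply Proposition~\ref{prop:raise} to
$m_0=M^*$.
\end{proof}

The inverse map is explicit too. For $n\ll0$, the sum of the first $k$ string
parameters of $m$ along a sequence $j_1,j_2,\dots$ is
$$\sum_{i\in I}\max\{\sigma_w(m)\,;\,(w,\nu)\in K_{i,n}(j_1\cdots j_k)\},$$
by Proposition~\ref{prop:raise}.

\section{Products}

Let $\M^+$ be the union of the components of $\M_C$ that contain a highest
weight vector. By \eqref{eq:F}, we have $F_{i,n}(m^k)=kF_{i,n}(m)$ for $k\ge1$,
and
\begin{equation}\label{eq:subadd}
F_{i,n}(m_1\cdots m_r)\le F_{i,n}(m_1)+\dots+F_{i,n}(m_r).
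\end{equation}
Call $m_1,\dots,m_r\in\M^+$ \emph{compatible} if, for every $(i,n)$, a single
trail $w\in K_{i,n}$ attains the supremum \eqref{eq:F} for all of them. This
means that \eqref{eq:subadd} is an equality for every $(i,n)$.
Theorem~\ref{th:main} gives the following.

\begin{Cor}\label{cor:monoid}
The set $\M^+$ is closed under multiplication, and $m^k\in\M^+$ with $k\ge1$
implies $m\in\M^+$. If $m_1,\dots,m_r$ are compatible, then
$H(m_1\cdots m_r)=H(m_1)\cdots H(m_r)$.
\end{Cor}

A monomial is \emph{dominant} if all its exponents are non-negative. Let $M$ be
dominant. Suppose that $z\in\N X$ and that the exponents $y_j(p)$ $(p\in\Z)$ of
$MA^{-z}$ are non-negative for some $j$. We call
$$\Bigl\{z+\sum_pk_p\,(j,p)\,;\,0\le k_p\le y_j(p)\Bigr\}$$
a \emph{$j$-box}. A subset of $\N X$ is \emph{full for $M$} if it contains $0$
and is a union of $j$-boxes for every $j$.

\begin{Lem}\label{lem:full}
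Every dominant $M$ has a full set. If $\cP$ is full for $M$, then
$\Sigma(M)\subset\cP$, and $F_{i,n}(MA^{-z})\le\hat z(i,n)$ for all $z\in\cP$.
If also $\cP'$ is full for $M'$, then $\cP+\cP'$ is full for $MM'$.
\end{Lem}

\begin{proof}
At a point of a $j$-box, the exponent of $Y_j(p)$ is $y_j(p)-k_p-k_{p-1}$. By
\eqref{eq:signs}, $\tf_j$ can act at $(j,p)$ only if $k_p<y_j(p)$, and $\te_j$
only if $k_p>0$. So the operators preserve $\cP$, and $\Sigma(M)\subset\cP$.
Since $\cP\subset\N X$, the sum of the sites used in raising $MA^{-z}$ is at
most $z$, and \eqref{eq:Fz} gives the inequality. The last assertion holds
because a sum of $j$-boxes is a $j$-box.

It remains to construct a full set for $M=Y_i(n)$. We use the linear algebra of
graded quiver varieties \cite{N1}, which was applied to products of monomials in
\cite{KTWWY}. The multisets $\{1-c\,;\,c\in C_{lj}\}$, indexed by $(j,l)$, form
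a shift datum for the transposed Cartan matrix. Take its tree, with root $o$ of
colour $i$. For this tree, the substitution $Y_v(p)\mapsto Y_{\bar v}(p)$ sends
$A_v(p)$ to $A_{\bar v}(p)$.

Consider finite-dimensional spaces $N=\bigoplus N_{v,p}$, with linear maps
$N_{v,p}\to N_{v',p+c_{v'v}}$ for adjacent $v,v'$ and a linear map
$\mathbb{C}\to N_{o,n}$. Let $E_{v,p}$ be the direct sum of the
$N_{v',p-c_{vv'}}$ over the neighbours $v'$ of $v$, with an extra summand
$\mathbb{C}$ if $(v,p)=(o,n)$. The maps assemble into
$$N_{v,p-1}\xrightarrow{\ \alpha_{v,p}\ }E_{v,p}
\xrightarrow{\ \beta_{v,p}\ }N_{v,p},$$
where $\alpha_{o,n}$ has zero component in $\mathbb{C}$. Call $N$ \emph{good} if
$\beta_{v,p}\alpha_{v,p}=0$ and $\beta_{v,p}$ is onto, for all $(v,p)$. Let
$\cP$ be the set of sums $\sum\dim N_{v,p}\,(\bar v,p)$ for good $N$. It
contains $0$.

Fix a good $N$ and a colour $j$. For $v$ of colour $j$, put
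$\phi_{v,p}=\alpha_{v,p+1}\beta_{v,p}$. Then
$\operatorname{im}\phi_{v,p-1}\subset\ker\beta_{v,p}\subset\ker\phi_{v,p}$.
Choose any subspaces $U_{v,p}$ between $\operatorname{im}\phi_{v,p-1}$ and
$\ker\phi_{v,p}$. Replace $N_{v,p}$ by $E_{v,p}/U_{v,p}$, with $\beta_{v,p}$ the
projection and $\alpha_{v,p+1}$ induced by $\phi_{v,p}$. The result is good,
since the conditions at the vertices of other colours involve the changed maps
only through the $\phi_{v,p}$. For the choice $U_{v,p}=\ker\phi_{v,p}$, the
exponent of $Y_v(p)$ in $Y_o(n)A^{-\dim N}$ is
$$\dim\ker\phi_{v,p}-\dim\operatorname{im}\phi_{v,p-1}\ge0 .$$
The other choices increase each $\dim N_{v,p}$, independently, by any amount up
to this exponent. Summing over the vertices of colour $j$, we get a $j$-box in
$\cP$ containing the element defined by the original $N$.
\end{proof}

\begin{theorem}\label{th:prod}
Let $M_1,\dots,M_r$ be dominant monomials, for instance variables $Y_i(n)$. Then
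$$\M(M_1\cdots M_r)=\{m_1\cdots m_r\,;\,m_k\in\M(M_k),\
m_1,\dots,m_r\text{ compatible}\}.$$
\end{theorem}

\begin{proof}
The inclusion $\supset$ follows from Corollary~\ref{cor:monoid}. Conversely, let
$m=M_1\cdots M_rA^{-z}$ with $z\in\Sigma(M_1\cdots M_r)$. By
Lemma~\ref{lem:full}, we can write $z=z_1+\dots+z_r$ with $z_k$ in a full set
for $M_k$. Put $m_k=M_kA^{-z_k}$. For every $(i,n)$,
$$\hat z(i,n)=F_{i,n}(m)\le\sum_kF_{i,n}(m_k)\le\sum_k\hat z_k(i,n)
=\hat z(i,n).$$
So equality holds throughout. Hence $z_k\in\Sigma(M_k)$, and the $m_k$ are
compatible.
\end{proof}

Finally, we determine when the components are convex. Call a subset of $\N X$
\emph{convex} if it contains every lattice point of its convex hull.

\begin{Prop}\label{prop:convex}
Let $M$ be dominant, with $\la_j:=\langle h_j,\wt M\rangle>0$ for all $j$. Then
$\Sigma(M^k)$ is convex for all $k\ge1$ if and only if there are integers $n_j$
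and a total order on $I$ such that $M=\prod_jY_j(n_j)^{\la_j}$ and every element
of $C_{lj}$ equals $n_l-n_j+[l<j]$.
\end{Prop}

\begin{proof}
Let $n_j$ be the largest $p$ such that $Y_j(p)$ occurs in $M$. The substitution
$Y_j(p)\mapsto Y_j(p-n_j)$ adds $n_j-n_l$ to the elements of $C_{lj}$. So we may
assume that all $n_j$ are $0$.

Suppose that all $\Sigma(M^k)$ are convex. Since
$0\in k\Sigma(M)\subset\Sigma(M^k)$, any finite sum $z$ of elements of
$\Sigma(M)$ lies in $\Sigma(M^k)$ for large $k$. For large $k$ we also have
$\sigma_{j,p}(M^kA^{-z'})<0$ whenever $p<0$ and $0\le z'\le z$. Thus no raising
operator acts at such a site, and $z$ contains no site with $p<0$.

If the exponents $y_j(p)$ $(p\in\Z)$ of a monomial are non-negative, then
$\tf_j^{\max}$ stays in the $j$-box and acts $\sum_py_j(p)$ times in all. So it
acts $y_j(p)$ times at $(j,p)$. Applying this to $\tf_j^{\max}M$, we get
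$M=\prod_jY_j(0)^{\la_j}$. Applying it to $\tf_l^{\max}\tf_jM$, we see that the
elements of $C_{lj}$ are non-negative. By \eqref{eq:C}, they are $0$ or $1$.

Draw an arrow $j\to l$ if $0\in C_{lj}$, or equivalently $1\in C_{jl}$. Suppose
that $J$ is the vertex set of an oriented cycle, possibly of length two. Then
$z=\sum_{j\in J}(j,0)$ is a sum of elements of $\Sigma(M)$. By
\eqref{eq:kappa}, $\sigma_{j,p}(M^kA^{-z})$ is zero for $p>0$, at most zero for
$p=0$, and negative for $p<0$ and large $k$. So all $F_{i,n}(M^kA^{-z})$ vanish,
which contradicts $z\in\Sigma(M^k)$. Hence there is no oriented cycle, and any
total order in which $j\to l$ implies $j<l$ has the required property.

Conversely, suppose that the condition holds. It then holds for the powers of
$M$, so it suffices to treat $\Sigma(M)$. We show that $\Sigma(M)$ is the convex
set of all $z\in\N X$ that are supported in $p\ge0$ and satisfy all the
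inequalities \eqref{eq:ineq}. It is contained in this set by \eqref{eq:signs}.
Let $z$ be in this set and $m=MA^{-z}$. Then $F_{i,n}(m)\le\hat z(i,n)$, so
$H(m)=MA^{-z'}$ for some $z'\in\Z X$ with $z'\le z$ and
$\widehat{z'}(i,n)=\hat z(i,n)-F_{i,n}(m)\ge0$. Order the sites $(j,p)$ first by
$p$ and then by $j$. We have $\kappa(x,x')=0$ for $x'<x$. If $z'\ne0$, let
$x=(j,p)$ be the largest site in its support. Then
$z'(x)=\widehat{z'}(j,p)>0$. Hence $p\ge0$ and $\sigma_x(H(m))=z'(x)>0$, which
is impossible. So $z'=0$ and $z\in\Sigma(M)$.
\end{proof}

\begin{problem}
Describe the components of $\M_C$ that contain neither a highest nor a lowest
weight vector.
\end{problem}

\end{document}
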